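# Optimal regularity of non-stationary stable foliations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal smoothness of the stable foliation of a sequence of $C^r$ toral diffeomorphisms with a common cone condition, for every real $r>1$, in every codimension, and allowing exponential growth of the $C^r$ norms. For example, a $C^r$-bounded area-preserving sequence on $\mathbb T^2$ with $1<r<3$ has a $C^{(r+1)/2}$ stable foliation, and this cannot be improved even for a single map. In codimension one we also give a sharp summability criterion for $C^1$ regularity that requires no uniform bound on any norm.

## 1. Introduction

### 1.1 Setting

Let $f_0,f_1,\dots$ be $C^1$ diffeomorphisms of $\mathbb T^d$, lifted to $\mathbb R^d$. Put $F_{m,n}=f_{n-1}\circ\dots\circ f_m$, $F_n=F_{0,n}$ and $x_n=F_nx$. The letters $C,c$ denote positive constants independent of times and points.

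We always assume a **common cone condition**. There are a continuous splitting $T_x\mathbb T^d=H_x\oplus V_x$ and numbers $0<\mu<1<\eta$ such that the cones
$$K^u(x)=\{|v_V|\le\mu|v_H|\},\qquad K^s(x)=\{|v_H|\le\mu|v_V|\}$$
have the following property: each $Df_n$ maps $K^u$ into $K^u$, each $Df_n^{-1}$ maps $K^s$ into $K^s$, and both expand these vectors by at least $\eta$. The *codimension* is $d_u=\dim H_x$.

The cones determine invariant stable plane fields $E^s_n\subset K^s$. Under the hypotheses of our theorems, $E^s_0$ integrates uniquely to the *stable foliation* $\mathcal W^s$. If $\sup_n\|Df_n\|_\infty<\infty$, its leaves are the stable sets $\{y:|y_n-x_n|\to0\}$ (see §2).

Let $T$ be a flat $d_u$-disc tangent to $K^u$, and let $x_*$ be joined to $T$ by a path in a leaf. Sliding along nearby leaves defines a projection $\pi$ from a neighbourhood of $x_*$ to $T$. We say that $\mathcal W^s$ **is $C^\rho$** if all such projections are $C^\rho$. For $\rho\ge1$ it suffices to consider $x_*\in T$ and the constant path, and the definition is equivalent to the existence of $C^\rho$ foliation charts.

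### 1.2 Previous results

Luna [L] proved that in codimension one $\mathcal W^s$ is $C^1$ if the $f_n^{\pm1}$ are bounded in $C^2$, and $C^{1+\text{Hölder}}$ if they are bounded in $C^3$ or $C^{2+\epsilon}$. He gave a non-$C^1$ example with unbounded $C^2$ norms. He also asked for a non-stationary version of the theorem of Pinto and Rand [PR], by which codimension-one holonomies of a single $C^{1+\text{Hölder}}$ hyperbolic map are $C^{1+\text{Hölder}}$.

Brown [B] proved $C^{1+\text{Hölder}}$ regularity of holonomies for bunched, $C^{1+\alpha}$-bounded sequences that are $C^1$-close to block-diagonal linear maps. Saghin [S] and Kalinin–Sadovskaya [KS] have further low-regularity results for single maps.

For a single map with stable contraction $s$, and unstable expansion between $l$ and $u$, two explicit exponents are classical.

* If $su^\rho<l$ and $\rho\le r-1$, the foliation is $C^\rho$ [HPS, H, PSW1]. For optimality see [H, HW], and for the smooth area-preserving case see [HK].
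* If the map is only $C^1$, the holonomies are $\rho$-Hölder when $s^{1-\rho}u^\rho<l$ [W]. Pugh, Shub and Wilkinson [PSW2, §4] write that they believe this condition is optimal but have no proof.

Sharp exponents for a related local problem, the linearisation of planar hyperbolic fixed points, are in [ZZJ].

### 1.3 New results

A **system of rates** consists of positive functions $s_n,l_n,u_n$ whose logarithms are bounded and Hölder, uniformly in $n$, and which satisfy (R) below. Put $S_{m,n}(x)=\prod_{j=m}^{n-1}s_j(F_{m,j}x)$, and define $L_{m,n}$, $U_{m,n}$ likewise. We require, at every point and for some $\vartheta<1$,
$$
\begin{gathered}
\|DF_{m,n}|E^s_m\|\le CS_{m,n},\qquad \|DF_{m,n}\|\le CU_{m,n},\\
|DF_{m,n}v|\ge cL_{m,n}|v|\quad(v\in K^u),\qquad S_{m,n}+L_{m,n}^{-1}\le C\vartheta^{n-m}.
\end{gathered}\tag{R}
$$

**Theorem A.** Let $r>1$, let the $f_n$ be $C^r$, and suppose
$$\sup_n\big(\|Df_n\|_{C^{r-1}}+\|Df_n^{-1}\|_\infty\big)<\infty.\tag{1}$$
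Let $\rho\in(0,r)$ be a non-integer. Then $\mathcal W^s$ is $C^\rho$ if some system of rates satisfies one of the following at every point, for all $m\le n$:

1. $\rho>r-1$ and $S_{m,n}^{\,r-\rho}\,U_{m,n}^{\,\rho}\le CL_{m,n}$;
2. $\rho\le r-1$ and $S_{m,n}U_{m,n}^{\,\rho}\le C\vartheta^{n-m}L_{m,n}$ for some $\vartheta<1$.

Case 2 is the classical bunching condition. Case 1 is the new one. It interpolates between the two classical conditions and needs no strict inequality.

**Corollary A1 (codimension one).** Assume (1) and $d_u=1$. Let $\tau>0$ satisfy $\|DF_{m,n}(x)|E^s_m\|\le C\|DF_{m,n}(x)\|^{-\tau}$; such a $\tau$ always exists.

* If $r<2+\tau$, then $\mathcal W^s$ is $C^\rho$ with $\rho=1+\dfrac{(r-1)\tau}{1+\tau}$. If this number is an integer, every smaller exponent is allowed instead.
* If $r\ge2+\tau$, then $\mathcal W^s$ is $C^\rho$ for all $\rho<1+\tau$.

For area-preserving maps of $\mathbb T^2$ one can take $\tau=1$, so $\mathcal W^s$ is $C^{(r+1)/2}$ for $1<r<3$.

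This answers Luna's question with an explicit exponent. Under his $C^2$ hypothesis, area-preserving sequences on $\mathbb T^2$ have $C^{3/2}$ foliations.

**Corollary A2 (growing norms).** Suppose that $\sup_n\|Df_n^{\pm1}\|_\infty<\infty$ and that (R) holds with constants $s_n=e^{-b}$, $l_n=e^{a_-}$, $u_n=e^{a_+}$. Suppose the $f_n$ are $C^r$ with $\|Df_n\|_{C^{r-1}}\le Ce^{(r-1)\gamma n}$, where $r>1$ and $0\le\gamma<b$. Put
$$\rho_1=\frac{a_-+rb-(r-1)\gamma}{a_++b},\qquad \rho_2=\frac{a_-+b}{a_++\gamma}.\tag{2}$$
Then $\mathcal W^s$ is $C^\rho$ for every positive non-integer $\rho$ with $\rho\le\rho_1$ and $\rho<\rho_2$.

The next theorem assumes no uniform bound on $Df_n$ or $Df_n^{-1}$. Define
$$\omega_n(t)=\sup_{|x-y|\le t}\frac{\|Df_n(x)-Df_n(y)\|}{\|Df_n(x)\|}.$$
Let $(\sigma_n)$ be a bounded positive sequence with $\|DF_n|E^s_0\|\le C\sigma_n$, for instance $\sigma_n=\eta^{-n}$.

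**Theorem B.** Let $d_u=1$ and let the $f_n$ be $C^1$.

(a) If $\sum_n\omega_n(\sigma_n)<\infty$, then $\mathcal W^s$ is $C^1$.

(b) Suppose $\sigma_n=e^{-bn}$, $\|DF_n\|_\infty\le Ce^{Cn}$, and $\omega_n(t)\le C(e^{\gamma n}t)^\alpha$ with $\alpha>0$ and $0\le\gamma<b$. Then $\mathcal W^s$ is $C^{1+\beta}$ for some $\beta>0$.

By (a), a common Dini modulus for the $Df_n$ suffices. Part (a) also covers $f_n=A_n\circ\phi_n$, where the $A_n$ are arbitrarily large automorphisms and the $\phi_n^{\pm1}$ are bounded in $C^{1+\alpha}$. By Borel–Cantelli and the ergodic theorem, (b) applies almost surely to stationary random sequences with $\mathbb E\log\|Df_0\|_{C^\alpha}<\infty$.

**Theorem C (sharpness).** Let $A\in SL_d(\mathbb Z)$ be symmetric, positive definite and hyperbolic. Let $e^{-b}$ be its largest eigenvalue below $1$, and let $e^{a_-}$, $e^{a_+}$ be its smallest and largest eigenvalues above $1$. Let $\varepsilon>0$.

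(a) Let $r\ge1$ and $0\le\gamma<b$. There are volume-preserving $C^r$ diffeomorphisms with
$$\|f_n-A\|_{C^1}\le\varepsilon,\qquad \|f_n-A\|_{C^r}\le\varepsilon e^{(r-1)\gamma n},$$
such that $\mathcal W^s$ is not $C^\rho$ for any $\rho>\min(\rho_1,\rho_2)$. If $\gamma=0$, all the $f_n$ can be taken equal.

(b) Let $d=2$. Let $\bar\omega_n$ be concave moduli of continuity with $\sum_n\bar\omega_n(e^{-bn})=\infty$. There are $C^\infty$ diffeomorphisms with $\|f_n-A\|_{C^1}\le\varepsilon$, $\omega_n\le\bar\omega_n$ and $\|DF_n|E^s_0\|\le Ce^{-bn}$, such that $\mathcal W^s$ is not Lipschitz.

The rates of these examples can be taken arbitrarily close to those of $A$, so neither formula in (2) can be improved. For area-preserving maps of $\mathbb T^2$ and $1<r<3$, the exponent $(r+1)/2$ is both attained and optimal. Part (b) shows that the summability condition in Theorem B cannot be weakened.

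Theorem C has two further consequences for single maps. With $r=1$ it shows that Wilkinson's condition is optimal, as expected in [PSW2]. It also shows that the remark in [KS, §4], that $C^{1+\beta}$ Anosov maps with $d_u=1$ have $C^{1+\beta}$ stable holonomies, cannot hold with the same $\beta$ on both sides. Their qualitative $C^{1+\text{Hölder}}$ statement is not in question.

We make no claim at the borderline $\rho=\rho_2$, nor at integer endpoints in Theorem A.

*Method.* The proof of Theorem A iterates a small ball until its size equals its distance from the iterated transversal. Stopping arguments of this kind are familiar from [PR, W, B]. At that time we replace the stable plane field by its Taylor polynomial. Using only one time is what gives the endpoint exponent.

## 2. Preliminaries

The material here is standard. We include it because Theorem B lacks the usual uniform bounds.

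On balls of a fixed small radius, all stable cones make a uniformly positive angle with all unstable cones, and $H_x\subset K^u(y)$, $V_x\subset K^s(y)$. This gives the *graph property*: a $d_u$-disc tangent to $K^u$, with intrinsic radius bounded below about $x$, contains a graph of bounded slope over a ball of uniform radius in $H_x$. The same holds for stable discs.

**Lemma 1.** Let $P,P'$ be $(d-d_u)$-planes at $x$ that $B=DF_{m,n}(x)$ maps into $K^s$. Then $\|B|P\|\le C\|B|P'\|$ and $\operatorname{dist}(P,P')\le C\eta^{-2(n-m)}$.

*Proof.* Write $v\in P$ as $v'+w$ with $v'\in P'$ and $w\in H_x$. Then $|v'|\le C|v|$. Since $Bv\in K^s$ and $Bw\in K^u$, we have $|Bv|+|Bw|\le C|Bv'|$. Both claims follow. ∎

Hence $E^s_m(x)=\lim_n DF_{m,n}(x)^{-1}V_{F_{m,n}x}$ exists as a uniform limit, and is continuous and invariant.

Pull back by $F_{m,n}$ a flat disc of fixed small radius through $F_{m,n}x$ in the direction $V$. The preimage contains a graph of uniform size through $x$. By Lemma 1 and Arzelà–Ascoli, a subsequence of these graphs converges to a $C^1$ graph tangent to $E^s_m$. We call it a *plaque*.

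Suppose a curve tangent to $E^s_0$ leaves a plaque. Compare a point of the curve, just after it leaves, with the point of the plaque having the same $V$-coordinate. This gives:

> (N) There are distinct points $y,y'$, on a flat disc of uniform size tangent to $K^u$, joined by an arbitrarily short path tangent to $E^s_0$.

If (N) is impossible, plaques are unique, hence vary continuously, and they form a foliation. Its image under $F_m$ is the foliation tangent to $E^s_m$.

Suppose $\sup_n\|Df_n\|_\infty<\infty$. In the images of the flat disc, the intrinsic distance from $y_n$ to $y'_n$ grows at each step by a factor between $\eta$ and $C$. While it is small, it is comparable to $|y_n-y_n'|$ by the graph property. So the two orbits separate by a definite amount, which excludes (N).

The same argument identifies leaves with stable sets. If $|x_n-y_n|\to0$, then for large $m$ the plaque of $x_m$ meets $y_m+H_{y_m}$ at a point whose orbit never separates from that of $y_m$. That point is therefore $y_m$.

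For Theorem B we exclude (N) in §5.

We also use **Campanato's theorem** [C]. Let $D\ge0$ be an integer and let $\rho\in(0,D+1)$ be a non-integer. Suppose a continuous map is, on every sufficiently small ball $B(x,\delta)$, within $C\delta^\rho$ of a polynomial of degree at most $D$, uniformly in $x$. Then the map is locally $C^\rho$.

## 3. Two estimates

Assume (1) and (R). Regard the Grassmannian as a compact submanifold of a Euclidean space. The first lemma is a non-stationary form of the section theorem of [HPS]; compare [L]. In it, $C^q$ means $C^{q-1,1}$ when $q$ is an integer.

**Lemma 2.** If $0<q\le r-1$ and $S_{m,n}U_{m,n}^q/L_{m,n}\to0$ uniformly as $n-m\to\infty$, then $\sup_m\|E^s_m\|_{C^q}<\infty$.

*Proof.* Fix a smooth field of $(d-d_u)$-planes in $K^s$ at time $n$, and let $P_{m,n}$ be its pullback to time $m$. By Lemma 1, $P_{m,n}\to E^s_m$. Also $P_{m,n}$ is within $C\eta^{-2i}$ of $P_{m,m+i}$ for $i\le n-m$, so the family of all $P_{m,n}$ is uniformly equicontinuous.

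Let $G(B,P)=B^{-1}P$, extended in $P$ to a neighbourhood of the Grassmannian by nearest-point retraction. On the tangent space $\operatorname{Hom}(P,\mathbb R^d/P)$, the derivative $\partial_PG$ is $\zeta\mapsto\bar B^{-1}\zeta\,B|_{B^{-1}P}$, where $\bar B$ is the induced map on quotients.

Let $g=F_{m,m+M}$ and $P\subset K^s(gx)$. Lemma 1 and (R) give $\|\partial_PG(Dg(x),P)\|\le CS_{m,m+M}(x)/L_{m,m+M}(x)$. Fix $M$ so large that
$$\|\partial_PG(Dg(x),P)\|\,\|Dg(x)\|^t\le\tfrac14\qquad(0\le t\le q).\tag{3}$$

Consider the fields $P_{m,n}$ with $M\mid n-m$. We show by induction on $j=0,\dots,\lceil q\rceil-1$ that their Hölder seminorms $[D^jP_{m,n}]_\alpha$ are uniformly bounded, where $\alpha=\min(1,q-j)$. At step $j$, derivatives of order at most $j$ are already uniformly bounded.

Put $P=P_{m+M,n}$ and $\tilde P=P_{m,n}=G(Dg,P\circ g)$. For $j\ge1$, the chain rule gives
$$D^j\tilde P=\partial_PG\cdot(D^jP\circ g)\cdot(Dg)^{\otimes j}+\text{terms bounded in }C^\alpha .$$
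The factors $\partial_PG$ and $Dg$ are also bounded in $C^\alpha$. For $|x-y|$ below a fixed small number we have $|gx-gy|\le2\|Dg(x)\||x-y|$, so (3) gives
$$|D^j\tilde P(x)-D^j\tilde P(y)|\le\big(\tfrac34[D^jP]_\alpha+C\big)|x-y|^\alpha .$$
For $j=0$ the same inequality follows from (3), the mean value inequality and equicontinuity. For the remaining pairs $x,y$ it follows from the bound on $D^j\tilde P$.

Thus $[D^j\tilde P]_\alpha\le\frac34[D^jP]_\alpha+C$, and iterating gives the uniform bound. Finally let $n\to\infty$ and apply Arzelà–Ascoli. ∎

**Lemma 3.** Let $\Psi_0,\dots,\Psi_N$ be $C^r$ maps from a ball of radius at most $1$ to $\mathbb R^d$, with $\Psi_{n+1}=f_n\circ\Psi_n$. Let $e_n>0$ satisfy $e_N=1$, $e_m\le C\vartheta^{n-m}e_n$ for $m\le n$, and $\|D\Psi_n\|_\infty\le Ce_n$. Assume one of the following, for all $z$ and $m\le n\le N$.

(a) $\Psi_0$ is affine, and $\|DF_{m,n}(\Psi_mz)\|\le Ce_n/e_m$.

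(b) $\Psi_0$ takes values in a flat $d_u$-disc $T$ tangent to $K^u$; $\Psi_N$ is affine modulo a fixed $(d-d_u)$-plane $V\subset K^s(\Psi_Nz)$; and $|DF_{m,n}(\Psi_mz)v|\ge c(e_n/e_m)|v|$ for $v\in K^u$.

Then $\|D\Psi_n\|_{C^{r-1}}\le Ce_n$, with $C$ independent of $N$.

*Proof.* We use induction on $j=1,\dots,\lceil r\rceil-1$. Put $\alpha=\min(1,r-j)$ and assume $\|D^i\Psi_n\|_\infty\le Ce_n$ for $1\le i\le j$. Let $X_n=D^j\Psi_n(z)-D^j\Psi_n(z')$, evaluated on fixed unit vectors. It suffices to prove $|X_n|\le Ce_n|z-z'|^\alpha$.

By the chain rule, $D^j\Psi_{n+1}$ equals $Df_n(\Psi_n)D^j\Psi_n$ plus terms $D^if_n(\Psi_n)(D^{j_1}\Psi_n,\dots,D^{j_i}\Psi_n)$, where $2\le i\le j$ and $1\le j_1,\dots,j_i<j$. These extra terms have $\alpha$-Hölder constant $O(e_n^2)$. The factor $Df_n(\Psi_n)$ has $\alpha$-Hölder constant $O(e_n^\alpha)$. Hence
$$X_{n+1}=Df_n(\Psi_nz)X_n+Y_n,\qquad |Y_n|\le Ce_n^{1+\alpha}|z-z'|^\alpha .$$
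Since $\sum_me_m^\alpha\le C$, we obtain
$$\sum_{m<N}\frac{e_n}{e_{m+1}}|Y_m|+\sum_{m<n}|Y_m|\le Ce_n|z-z'|^\alpha.\tag{4}$$

In case (a), $X_0=0$. So $X_n=\sum_{m<n}DF_{m+1,n}Y_m$, and (4) applies.

In case (b), let $\vec T$ be the direction of $T$. Along the orbit of $\Psi_0z$, use the invariant splitting $DF_n\vec T\oplus DF_{n,N}^{-1}V$. Its summands lie in $K^u$ and $K^s$, so its projections are uniformly bounded. Since $X_0\in\vec T$ and $X_N\in V$, the two components of $X_n$ are
$$X_n^s=\sum_{m<n}DF_{m+1,n}Y_m^s,\qquad X_n^u=-\sum_{n\le m<N}DF_{n,m+1}^{-1}Y_m^u.$$
The operators in the first sum are bounded on the stable summand, by Lemma 1 and (R). Those in the second have norm at most $Ce_n/e_{m+1}$ on the unstable summand. Again (4) applies. ∎

## 4. Proof of Theorem A and its corollaries

Put $q=\min(\rho,r-1)$. In case 1,
$$SU^{r-1}/L=(S^{r-\rho}U^\rho/L)\,(S/U)^{\rho-r+1}$$
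decays exponentially. So in both cases Lemma 2 applies, and
$$S_{m,n}^{\,q+1}/L_{m,n}\le C(S_{m,n}/U_{m,n})^\rho.\tag{5}$$

The Hölder continuity of the rates gives bounded distortion:

> (D) If $|x_n-y_n|\le C(\vartheta^n+\vartheta^{N-n})$ at all times in some subinterval of $[0,N]$, then the products of each rate over that interval, along the two orbits, are uniformly comparable.

Fix a projection $\pi$ to $T$. Every $y$ near $x_*$ is joined to $\pi(y)$ by a leafwise path of bounded length. Fix $x$ near $x_*$ and a small $\delta>0$. Write $p=\pi(x)$ and $S_n=S_{0,n}(x)$, and similarly $L_n$, $U_n$.

Let $N$ be the first time with $U_N\delta\ge S_N$. The one-step rates are bounded above and below, so
$$\delta\asymp S_N/U_N.\tag{6}$$
Moreover $N\to\infty$ as $\delta\to0$, uniformly in $x$. We will approximate $\pi$ on $B(x,\delta)$ by a polynomial.

**Step 1: going forward.** If $c_1$ is small and $|y-x|\le c_1/U_N$, then $|y_n-x_n|\le\vartheta^{N-n}$ for $n\le N$. Indeed, suppose this holds on the whole ball before time $n$. Then (D) gives $\|DF_n\|\le CU_n$ on the ball, with $C$ independent of $c_1$. Hence $|y_n-x_n|\le Cc_1U_n/U_N\le\vartheta^{N-n}$.

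By (D) and Lemma 3(a) with $e_n=U_n/U_N$, the map
$$\Phi(z)=F_N(x+c_1z/U_N),\qquad |z|\le1,$$
satisfies $\|D\Phi\|_{C^{r-1}}\le C$. By (6), the points $y\in B(x,\delta)$ correspond to $|z|\le CS_N$.

For such $y$, (D) also compares $x$ with every point of the leafwise path from $y$ to $\pi(y)$. So the $F_N$-image of that path has length at most $CS_N$. In particular, $y_N$ and $F_N\pi(y)$ both lie within $CS_N$ of $p_N$.

**Step 2: coming back.** Use coordinates $(h,v)\in H_{p_N}\oplus V_{p_N}$ centred at $p_N$. By the graph property, $F_NT$ contains a graph $\Psi_N(\zeta)=(\zeta,\psi(\zeta))$, $|\zeta|\le c$, of bounded slope, with $\psi(0)=0$. Put $\Psi_n=F_{n,N}^{-1}\circ\Psi_N$.

By (R), $\|D\Psi_n\|\le C\vartheta^{N-n}$. Thus (D) applies and improves this to $\|D\Psi_n\|\le CL_n/L_N$. Lemma 3(b) with $e_n=L_n/L_N$ gives
$$\|D\Psi_N\|_{C^{r-1}}\le C,\qquad \|D\Psi_0\|_{C^{r-1}}\le C/L_N.\tag{7}$$

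The set $F_N\pi(B(x,\delta))\subset F_NT$ is connected, contains $p_N$, and has diameter $O(S_N)$. It therefore lies in this graph. So $\pi(y)=\Psi_0(\zeta(y))$ with $|\zeta(y)|\le CS_N$.

**Step 3: the short holonomy at time $N$.** Near the origin, $E^s_N$ is the graph of linear maps $w(h,v):V_{p_N}\to H_{p_N}$. By Lemma 2, the Taylor polynomial $\tilde w$ of $w$ at $0$, of degree $\lceil q\rceil-1$, has bounded coefficients and satisfies $|w-\tilde w|\le C|(h,v)|^q$.

Define $\Lambda(h,v)=\xi(0)$, where
$$\xi'(t)=\tilde w(\xi(t),tv)\,v,\qquad \xi(1)=h.$$
The map $\Lambda$ is smooth, with uniform bounds on a ball of fixed radius. Its derivative at $0$ is the projection to $H_{p_N}$ along $E^s_N(p_N)$. The graph $\Psi_N$ is tangent to $K^u$, so $\Lambda\circ\Psi_N$ has a uniformly invertible derivative at $0$. By (7) it has a local inverse $\Xi$, bounded in $C^r$ on a ball of fixed radius.

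For $y\in B(x,\delta)$, the points $y_N$ and $\Psi_N(\zeta(y))$ lie on one plaque. Let $(h_0,0)$ be the point of that plaque with $v=0$. Over the segment from $0$ to the $v$-coordinate of either point, the plaque solves the above equation with $w$ in place of $\tilde w$. The two right-hand sides differ there by $O(S_N^{q+1})$.

Gronwall's inequality, which needs only the Lipschitz constant of $\tilde w$, shows that $\Lambda(y_N)$ and $\Lambda(\Psi_N(\zeta(y)))$ are both $h_0+O(S_N^{q+1})$. Therefore
$$|\zeta(y)-\Xi(\Lambda(y_N))|\le CS_N^{q+1}.\tag{8}$$

**Step 4: conclusion.** Let $\tilde\pi=\Psi_0\circ\Xi\circ\Lambda\circ\Phi$. It is defined on a ball of fixed radius, and $\|D\tilde\pi\|_{C^{r-1}}\le C/L_N$ by (7). For $y=x+c_1z/U_N\in B(x,\delta)$, (7) and (8) give
$$|\pi(y)-\tilde\pi(z)|\le CS_N^{q+1}/L_N.$$
On $|z|\le CS_N$, the map $\tilde\pi$ differs from its Taylor polynomial of degree $\lceil r\rceil-1$ by at most $CS_N^r/L_N\le CS_N^{q+1}/L_N$.

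By (5) and (6), $\pi$ is within $C\delta^\rho$ of a polynomial of degree at most $\lceil r\rceil-1$ on $B(x,\delta)$. Campanato's theorem completes the proof. ∎

**Proof of Corollary A1.** The number $\tau=\log\eta/\log\sup_n\|Df_n\|_\infty$ is always admissible.

Choose continuous unit covectors $\theta_n(x)$ on $\mathbb R^d$ with kernel $E^s_n(x)$, with signs such that
$$\theta_n(F_{m,n}x)\,DF_{m,n}(x)=J_{m,n}(x)\,\theta_m(x),\qquad J_{m,n}>0.$$
Then $J$ is multiplicative along orbits. Since $|\theta_nv|\asymp|v|$ on $K^u$ and $E^s$ is contracted,
$$J_{m,n}\asymp\|DF_{m,n}\|\asymp|DF_{m,n}v|\ge\eta^{n-m}\qquad(v\in K^u,\ |v|=1).\tag{9}$$
The proof of (9) uses only the cone condition.

Apply Lemma 2 with the constant rates $\eta^{-1}$, $\eta$, $\sup_n\|Df_n\|_\infty$ and a small $q$. It shows that the $E^s_n$, and hence the functions $\log J_{n,n+1}$, are uniformly Hölder. So $l_n=u_n=J_{n,n+1}$ and $s_n=J_{n,n+1}^{-\tau}$ form a system of rates.

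The inequality in case 1 holds when $\rho\le(1+r\tau)/(1+\tau)$, and this number exceeds $r-1$ exactly when $r<2+\tau$. The inequality in case 2 holds when $\rho<1+\tau$.

Finally, for area-preserving maps of $\mathbb T^2$ we have $\|DF_{m,n}|E^s_m\|\,J_{m,n}=1$, so $\tau=1$ is admissible. ∎

**Proof of Corollary A2.** Put $\hat f_n(x)=e^{\gamma(n+1)}f_n(e^{-\gamma n}x)$ on $\mathbb R^d$. Interpolation gives $\|D^jf_n\|_\infty\le Ce^{(j-1)\gamma n}$ for $1\le j\le r$. Hence the $\hat f_n$ satisfy (1), and they satisfy (R) with rates $e^{\gamma-b}$, $e^{\gamma+a_-}$, $e^{\gamma+a_+}$.

Besides (1) and (R), the proof of Theorem A uses only the invariance and uniform continuity of the cones, Lemma 1, a smooth plane field in $K^s$ with bounded derivatives, and unique plaques of uniform size. All of these persist when the space at time $n$ is dilated by $e^{\gamma n}\ge1$.

For the new rates, the inequalities in cases 1 and 2 become $\rho\le\rho_1$ and $\rho<\rho_2$. Also $\rho_1<r$, and the foliation at time $0$ is unchanged. ∎

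## 5. Proof of Theorem B

We use $\theta_n$ and (9), and write $J_n=J_{0,n}(x)$. The definition of $\omega_n$ gives
$$1+\omega_n(t+t')\le(1+\omega_n(t))(1+\omega_n(t')).$$
So convergence of $\sum\omega_n(t_n)$ implies convergence of $\sum\omega_n(Kt_n)$ for every $K$. By dominated convergence, $\sum_n\omega_n(t\sigma_n)\to0$ as $t\to0$.

**A product estimate.** Suppose $\|B_n-Df_n(x_n)\|\le\epsilon_n\|Df_n(x_n)\|$ and $\sum_{n<N}\epsilon_n\le1$. Then
$$\|B_{N-1}\cdots B_0-DF_N(x)\|\le CJ_N\sum_{n<N}\epsilon_n.\tag{10}$$
To see this, expand the product in the differences $B_n-Df_n(x_n)$. By (9) and the multiplicativity of $J$, the term with differences at the set of times $I$ has norm at most $C^{2|I|+1}J_N\prod_{n\in I}\epsilon_n$. Summing over $I\ne\emptyset$ gives (10).

Taking for $B_n$ the average of $Df_n$ over the segment $[x_n,y_n]$, we get
$$|y_N-x_N-DF_N(x)(y-x)|\le CJ_N|y-x|\sum_{n<N}\omega_n(|y_n-x_n|),\tag{11}$$
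provided the sum is at most $1$.

**The foliation exists.** Points as in (N) satisfy $|y_n-y'_n|\le t\sigma_n$ with $t$ arbitrarily small. Then (9) and (11) give $|y_N-y'_N|\ge c\eta^N|y-y'|$ for all $N$, a contradiction.

**The candidate derivative.** Let $\pi$ be the local projection near $x_*\in T$, and put $p=\pi(x)$. On a small enough neighbourhood, $|x_n-p_n|\le t\sigma_n$ with $t\le1$ as small as we wish. By (10), $\|DF_N(p)-DF_N(x)\|/J_N$ is then uniformly small. So the continuous covectors
$$\chi_N(x)=\theta_N(x_N)DF_N(p)/J_N$$
are uniformly close to $\theta_0(x)$. Furthermore,
$$\chi_{N+1}-\chi_N=\theta_{N+1}(x_{N+1})\big[Df_N(p_N)-Df_N(x_N)\big]DF_N(p)/J_{N+1}=O(\omega_N(\sigma_N)).$$
Thus $\chi_N$ converges uniformly to a continuous covector $\chi$. If $e$ is a unit vector along $T$, then $|\chi(x)e|\ge c$.

**Proof of (a).** By a diagonal argument, choose $K_n\to\infty$ with $1\le K_n\le n+1$ and $\sum\omega_n(K_n\sigma_n)<\infty$. For $y\neq x$ near $x$, put $p'=\pi(y)$ and $\delta=\max(|y-x|,|p'-p|)$. Let $N$ be the first time with $J_N\delta\ge K_N\sigma_N$. Then $N\to\infty$ as $\delta\to0$, uniformly in $x$.

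For any fixed $C_1$, dominated convergence gives
$$\Sigma:=\sum_{n<N}\omega_n(C_1J_n\delta)\le\sum_n\omega_n\big(C_1\min(K_n\sigma_n,\ \delta\|DF_n\|_\infty)\big)\longrightarrow0\qquad(\delta\to0).$$
Choose $C_1$ so that $\|DF_n(x)\|$ and $\|DF_n(p)\|$ are at most $(C_1-1)J_n$. For small $\delta$, induction with (11), applied at $x$ and at $p$, shows that $|y_n-x_n|$ and $|p_n'-p_n|$ are at most $C_1J_n\delta$ for $n\le N$. It also gives
$$y_N-x_N=DF_N(x)(y-x)+O(J_N\delta\Sigma),\qquad p'_N-p_N=DF_N(p)(p'-p)+O(J_N\delta\Sigma).$$

The two left-hand sides differ by at most $2\sigma_N\le2J_N\delta/K_N$. Applying $\theta_N(x_N)/J_N$, we obtain
$$|\theta_0(x)(y-x)-\chi(x)(p'-p)|\le C\delta\Big(\Sigma+\frac1{K_N}+\sum_{n\ge N}\omega_n(\sigma_n)\Big).\tag{12}$$
The bracket tends to $0$ uniformly as $\delta\to0$. Since $\pi$ is continuous and $|\chi e|\ge c$, (12) first gives $\delta\le C|y-x|$ for $y$ close to $x$. It then shows that $\pi$ is differentiable, with the continuous derivative
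$$D\pi(x)v=\frac{\theta_0(x)v}{\chi(x)e}\,e.$$

**Proof of (b).** Run the same argument with $K_n=e^{\kappa n}$, where $0<\kappa<b-\gamma$. For $n<N$ we have $J_n\delta\le CJ_{N-1}\delta\le Ce^{-(b-\kappa)N}$. Hence $\Sigma\le CNe^{-\alpha(b-\kappa-\gamma)N}$, and the bracket in (12) is $O(e^{-cN})$.

From $Ce^{CN}\delta\ge J_N\delta\ge e^{-bN}$ we get $e^{-N}\le C\delta^{c}$. So the error in (12) is $O(|y-x|^{1+\beta})$ for some $\beta\in(0,1)$, uniformly in $x$. Campanato's theorem gives $\pi\in C^{1+\beta}$. ∎

## 6. Proof of Theorem C

Put $s=e^{-b}$, $l=e^{a_-}$, $u=e^{a_+}$. Let $e_s,e_-,e_+$ be corresponding unit eigenvectors, with $e_-=e_+$ if $l=u$. Write $z_s$ and $z_+$ for the coordinates along $e_s$ and $e_+$.

We use constant cones with $\mu\le1/16$ around the subspaces $E^u,E^s$ of $A$. Maps $C^1$-close to $A$ satisfy the cone condition. Their stable leaves in $\mathbb R^d$ are global graphs over $E^s$ of slope at most $\mu$.

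Let $\varrho$ be a smooth cutoff supported in the open unit ball and equal to $1$ for $|z|\le\frac12$. Let $X$ be a smooth vector field supported in that ball, with flow $\varphi^t$. Given a centre $o$, a small radius $R$ and a time $t\in[0,1]$, define the *bump*
$$\phi(z)=o+R\,\varphi^t\big((z-o)/R\big),$$
regarded as a diffeomorphism of $\mathbb T^d$. For $\nu\ge1$,
$$\|\phi-\mathrm{id}\|_{C^\nu}\le C_\nu\,tR^{1-\nu}.\tag{13}$$

### Part (a)

**Orbits that do not return.** Choose $m$ with $u^m\ge4$. Nested intervals give a number $\xi$ with $\xi u^{mj}\in\mathbb Z+[\frac14,\frac34]$ for all $j\ge0$. Take $w\in\mathbb Re_+$ with one standard coordinate equal to $\xi$.

The forward $A^m$-orbit of $w$, and hence its forward $A$-orbit, stays away from $\mathbb Z^d$. Its backward orbit contains no lattice point and tends to $0$. So $\{u^jw\}_{j\in\mathbb Z}$ has positive distance from $\mathbb Z^d\setminus\{0\}$. Using $A^{-1}$, choose a nonzero $p\in\mathbb Re_s$ with the same property.

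Let $10\epsilon_0$ be a lower bound for both distances. Replace $w$ and $p$ by iterates of norm at most $\epsilon_0$, and orient $e_+$ and $e_s$ along them. Our bumps will lie in $B(0,3\epsilon_0)$. The orbits we follow stay within $2\epsilon_0$ of $\{\pm u^jw\}$, so they never meet the nonzero lattice translates of the bumps.

**The maps.** We give two constructions, one for $\rho_1$ and one for $\rho_2$. For $N\ge0$, let $\phi_N$ be the bump with centre $o_N$, radius $R_N=\kappa e^{-\Gamma N}$ and time $t_N$, for the divergence-free field
$$X=(\partial_{e_s}\mathcal H)\,e_--(\partial_{e_-}\mathcal H)\,e_s.$$
Put $k_N=\lceil N(1+\Gamma/a_+)\rceil$. The data are as follows.

| | Case I | Case II |
|---|---|---|
| $\Gamma$ | $b$ | $\gamma$ |
| $o_N$ | $s^Np+u^{N-k_N}w$ | $u^{N-k_N}w$ |
| $\mathcal H$ | $\varrho z_s$ | $\varrho z_s^2/2$ |
| $X$ near $0$ | $e_-$ | $z_se_-$ |
| $t_N$ | $\epsilon(N+1)^{-2}e^{-(r-1)(b-\gamma)N}$ | $\epsilon$ |
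| displacement $\Delta_N$ | $t_NR_N$ | $\epsilon s^N\lvert p\rvert$ |

The integers $k_N$ increase strictly, and $u^{N-k_N}\asymp e^{-\Gamma N}$. Fix $\kappa$ so small that the balls $B_N=B(o_N,R_N)$ have the following properties.

* **(S1)** We have $z_+>0$ on $B_n$. If a point of $B_n$ has $z_+=u^{n-k}|w|(1+\theta)$ with $k\in\mathbb Z$ and $|\theta|\le\kappa$, then $k=k_n$.
* **(S2)** In Case I the balls are pairwise disjoint and miss $E^u$. A point with $z_s=s^n|p|$ can lie only in $B_n$.

Set $f_n=A\circ\phi_n$. By (13), the required norm bounds hold for small $\epsilon$.

When $\gamma=0$, the sequence in Case II is constant. In Case I with $\gamma=0$, we use instead the single map $A\circ\phi$, where $\phi=\mathrm{id}+\sum_N(\phi_N-\mathrm{id})$. By (13) the $N$-th term has $C^r$ norm $O(\epsilon(N+1)^{-2})$. The supports are disjoint, so $\phi$ is a volume-preserving $C^r$ diffeomorphism close to the identity. By (S2), the computation below applies to this map too.

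**Exact holonomies.** Let $h:E^u\to p+E^u$ be the stable holonomy. Since $s^np$ is an orbit tending to the fixed point $0$, we have $h(0)=p$. Put $g(t)=h(tw)-p-tw$.

For each $k\ge0$, the sequences $\pm u^{n-k}w$ are orbits. Indeed, each point either misses the bump or, in Case II, is its fixed centre. The sequence $s^np-u^{n-k}w$ is also an orbit, because $z_+<0$ along it. Asymptotic orbits lie on the same leaf, so
$$g(-u^{-k})=0\qquad\text{for all }k\ge0.\tag{14}$$

Now take $N$ large and $k=k_N$, and define
$$y_n=\begin{cases}s^np+u^{n-k}w-\Delta_Nl^{\,n-N}e_-,&n\le N,\\ s^np+u^{n-k}w,&n>N.\end{cases}$$
In both cases $\Delta_N/R_N\to0$. So (S1) shows that $y_n\notin B_n$ for $n\ne N$, also when $e_-=e_+$.

Moreover $|y_N-o_N|/R_N\to0$, where in Case II we use $\gamma<b$. The form of $X$ near $0$ then gives $\phi_N(y_N)=y_N+\Delta_Ne_-$. Thus $(y_n)$ is an orbit asymptotic to $u^{n-k}w$, and
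$$|g(u^{-k_N})|=\Delta_Nl^{-N}.\tag{15}$$

Suppose $\mathcal W^s$ is $C^\rho$. Then $g$ is $C^\rho$ near $0$. By (14), its Taylor polynomial of degree $\lceil\rho\rceil-1$ at $0$ vanishes, so $|g(t)|\le C|t|^\rho$. By (15),
$$\Delta_Ne^{-a_-N}\le Ce^{-\rho(a_++\Gamma)N}\qquad\text{for all large }N.$$
This forces $\rho\le\rho_1$ in Case I and $\rho\le\rho_2$ in Case II. Choosing the case with the smaller exponent proves (a). ∎

*Remark.* In the stationary examples, the backward orbits of points of $p+E^u$ near $p$ miss all the bumps, by the choice of $p$. So near $0$ the map $h$ is a holonomy between local unstable manifolds.

### Part (b)

This is a quantitative version of Luna's example. Here $u=s^{-1}$. Fix a small nonzero $p\in E^s$. Let $\phi_n$ be the bump with
$$X=\varrho z_+e_+,\qquad o_n=s^np,\qquad R_n=s^n|p|/2,\qquad t_n=\epsilon\min(1,\bar\omega_n(s^n)),$$
and set $f_n=A\circ\phi_n$. Then $\sum t_n=\infty$ and $\|f_n-A\|_{C^1}\le C\epsilon$. By (13) and concavity, for small $\epsilon$,
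$$\omega_n(t)\le Ct_n\min(1,t/s^n)\le\bar\omega_n(t).$$
Each $Df_n$ multiplies the $e_s$-component of every vector by exactly $s$. Hence $\|DF_n|E^s_0\|\le Cs^n$.

Let $\pi$ be the projection along leaves to $E^u$. Since $(o_n)$ is an orbit tending to $0$, we have $\pi(p)=0$. Put
$$\delta_N=\tfrac14R_N\,s^N\exp\Big(-\sum_{n<N}t_n\Big).$$
Until time $N$, the orbit of $p+\delta_Ne_+$ stays in the region where the bumps are affine. At time $N$ it reaches $o_N+\frac14R_Ne_+$.

The leaf through this point has slope at most $1/16$, and $|o_N|=2R_N$. So the leaf meets $E^u$ at a point $\lambda e_+$ with $R_N/8\le\lambda\le3R_N/8$. On the segment of $E^u$ from $0$ to this point, all the $f_n$ equal $A$. Therefore
$$\frac{|\pi(p+\delta_Ne_+)-\pi(p)|}{\delta_N}\ge\frac{s^NR_N}{8\delta_N}=\frac12\exp\Big(\sum_{n<N}t_n\Big)\longrightarrow\infty,$$
and $\pi$ is not Lipschitz. ∎

## References

[B] A. Brown, *Smoothness of stable holonomies inside center-stable manifolds*, Ergodic Theory Dynam. Systems, doi:10.1017/etds.2021.99; arXiv:1608.05886.

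[C] S. Campanato, *Proprietà di una famiglia di spazi funzionali*, Ann. Scuola Norm. Sup. Pisa 18 (1964), 137–160.

[H] B. Hasselblatt, *Regularity of the Anosov splitting and of horospheric foliations*, Ergodic Theory Dynam. Systems 14 (1994).

[HK] S. Hurder, A. Katok, *Differentiability, rigidity and Godbillon–Vey classes for Anosov flows*, Publ. Math. IHÉS 72 (1990).

[HPS] M. Hirsch, C. Pugh, M. Shub, *Invariant Manifolds*, Lecture Notes in Math. 583, Springer, 1977.

[HW] B. Hasselblatt, A. Wilkinson, *Prevalence of non-Lipschitz Anosov foliations*, Ergodic Theory Dynam. Systems 19 (1999).

[KS] B. Kalinin, V. Sadovskaya, *Periodic data rigidity for cocycles and hyperbolic automorphisms*, arXiv:2604.13401.

[L] A. Luna, *Regularity of non-stationary stable foliations of toral Anosov maps*, arXiv:2410.07406.

[PR] A. Pinto, D. Rand, *Smoothness of holonomies for codimension 1 hyperbolic dynamics*, Bull. London Math. Soc. 34 (2002).

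[PSW1] C. Pugh, M. Shub, A. Wilkinson, *Hölder foliations*, Duke Math. J. 86 (1997).

[PSW2] C. Pugh, M. Shub, A. Wilkinson, *Hölder foliations, revisited*, J. Mod. Dyn. 6 (2012); arXiv:1112.2646.

[S] R. Saghin, *On invariant holonomies between centers*, arXiv:2307.01321.

[W] A. Wilkinson, *The cohomological equation for partially hyperbolic diffeomorphisms*, Astérisque 358 (2013).

[ZZJ] W. Zhang, W. Zhang, W. Jarczyk, *Sharp regularity of linearization for $C^{1,1}$ hyperbolic diffeomorphisms*, arXiv:1305.4121.
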